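# The lowest Robin eigenvalue in the exterior of a non-convex set in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Lotoreichik proved that, in dimension $d\ge3$, the ball maximises the lowest exterior Robin eigenvalue among convex sets with a given $L^{d-1}$-average of the mean curvature. We remove the convexity assumption in every dimension and lower the exponent from $d-1$ to $(5d-6)/(4d-3)<5/4$. For arbitrary smooth sets in $\mathbb R^3$, and for convex sets in every dimension, we reach the exponent $1$, which we show is optimal. The main tool is a sharp curvature bound for the screened capacity of an arbitrary smooth set.

## 1. Introduction

Let $d\ge3$ and $n=d-1$. Throughout, $\Omega\subset\mathbb R^d$ is a non-empty bounded open set with $C^\infty$ boundary $\Sigma$ and connected exterior $\Omega^{\rm ext}=\mathbb R^d\setminus\overline\Omega$. The set $\Omega$ itself may be disconnected. For $\alpha<0$ put
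$$
\lambda_1^\alpha(\Omega^{\rm ext})=\inf_{0\ne v\in W^{1,2}(\Omega^{\rm ext})}
\frac{\int_{\Omega^{\rm ext}}|\nabla v|^2+\alpha\int_\Sigma v^2}{\int_{\Omega^{\rm ext}}v^2}.
$$
The essential spectrum of the Robin Laplacian is $[0,\infty)$, so $\lambda_1^\alpha(\Omega^{\rm ext})\le0$. For a ball, $\lambda_1^\alpha(B_R^{\rm ext})<0$ exactly when $\alpha<-(d-2)/R$; see [KL1, KL2].

Let $N$ be the outer unit normal of $\Omega$. Let $H=\operatorname{div}_\Sigma N$ be the sum of the principal curvatures and $M=H/n$ the mean curvature. With $M_+=\max(M,0)$, define
$$
\mathcal M_p(\Omega)=\Big(\frac1{|\Sigma|}\int_\Sigma M_+^p\Big)^{1/p},\qquad p>0.
$$
This quantity is non-decreasing in $p$, and $\mathcal M_p(B_R)=1/R$.

### Previous results

The best global comparison with the ball that we know of for $d\geq 3$ is the following.

**Theorem (Krejčiřík–Lotoreichik [KL2]).** *If $\Omega$ is convex and $\mathcal M_{d-1}(\Omega)=1/R$, then $\lambda_1^\alpha(\Omega^{\rm ext})\le\lambda_1^\alpha(B_R^{\rm ext})$ for all $\alpha<0$.*

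See the introduction of [KL3] for a recent account. Under a volume or perimeter constraint the ball is not a global maximiser [KL1, BGGLP], although Bundrock [B] proved that it is a local maximiser at fixed volume.

More is known about the critical coupling $\alpha_*(\Omega^{\rm ext})$ below which $\lambda_1^\alpha$ is negative. The number $-\alpha_*$ is the first exterior Steklov eigenvalue [B]. Using capacity estimates, including those of [FS, AM], Xiong [X] bounded it by $(d-2)\mathcal M_1(\Omega)$ when $\Sigma$ is mean convex and either outer-minimising or star-shaped. For general $\Omega$ he bounded it by $d-2$ times the $L^{(2d-3)/(d-1)}$-average of $|M|$. These results concern only the threshold and do not compare negative eigenvalues.

### New results

Set
$$
p_d=1+\frac{d-3}{4d-3}=\frac{5d-6}{4d-3}.
$$
Thus $p_3=1$, $p_4=14/13$, $p_5=19/17$, and $p_d<5/4$ for all $d$.

**Theorem 1.** *Let $d\ge3$ and $R>0$. Assume either*

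1. *$\mathcal M_{p_d}(\Omega)\le1/R$, or*
2. *$\Omega$ is convex and $\mathcal M_1(\Omega)\le1/R$.*

*Then*
$$
\lambda_1^\alpha(\Omega^{\rm ext})\le\lambda_1^\alpha(B_R^{\rm ext})\qquad\text{for all }\alpha<0.
$$
*If $\alpha<-(d-2)/R$, equality holds only when $\Omega$ is a ball of radius $R$.*

Case 1 needs no convexity, mean convexity or star-shapedness, and allows $\Sigma$ to have any topology. It shows that the ball is the maximiser among all $\Omega$ with prescribed $\mathcal M_p$, for every $p\ge p_d$ and in particular for $p=d-1$.

The exponent $1$ cannot be lowered, and $M_+$ cannot be replaced by $M$.

**Proposition 2.** *Let $d\ge3$, $R>0$ and $\alpha<-(d-2)/R$. Each of the following classes contains a set with $\lambda_1^\alpha(\Omega^{\rm ext})=0>\lambda_1^\alpha(B_R^{\rm ext})$:*

*(a) convex sets with $\mathcal M_p(\Omega)=1/R$, for any fixed $p\in(0,1)$;*

*(b) star-shaped sets with $|\Sigma|^{-1}\int_\Sigma M=1/R$.*

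So for $d=3$, and for convex sets in all dimensions, the comparison under the constraint $\mathcal M_p=1/R$ holds if and only if $p\ge1$. For non-convex sets in dimension $d\ge4$ we do not settle the range $1\le p<p_d$.

Theorem 1 rests on an estimate for the screened capacity
$$
C_k(\Omega)=\min\Big\{\int_{\Omega^{\rm ext}}\big(|\nabla v|^2+k^2v^2\big):\ v\in W^{1,2}(\Omega^{\rm ext}),\ v|_\Sigma=1\Big\},\qquad k>0.
$$
Let $K_\nu$ be the modified Bessel function of the second kind, with $\nu=(d-2)/2$. Define
$$
f(m)=\frac{K_{\nu+1}(1/m)}{K_\nu(1/m)}\quad(m>0),\qquad f(0)=1,
$$
$$
\Phi(s)=\begin{cases}f(s/n),&s\ge0,\\[2pt] \dfrac s2+\sqrt{1+\dfrac{s^2}4},&s\le0.\end{cases}
$$

**Theorem 3.** *For every $\Omega$ and every $k>0$,*
$$
C_k(\Omega)\le k\int_\Sigma\Phi(H/k)\le k\int_\Sigma f(M_+/k).
$$
*Both inequalities are equalities for balls.*

For $d=3$ this gives $C_k(\Omega)\le k|\Sigma|+\int_\Sigma M_+$, a screened version of Szegő's capacity inequality that holds without convexity. We also obtain an explicit eigenvalue bound.

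**Corollary 4.** *For every $\Omega$ and every $\alpha<0$,*
$$
\lambda_1^\alpha(\Omega^{\rm ext})\le-\big(|\alpha|-(d-2)\mathcal M_1(\Omega)\big)_+^2.
$$
*In particular $\alpha_*(\Omega^{\rm ext})\ge-(d-2)\mathcal M_1(\Omega)$.*

### Method

The trial functions in [KL2] depend only on the distance to $\Omega$. We use instead $e^{-w}$, where the level sets of $w$ formally move with normal speed $1/\Phi(H)$.

Building capacity trial functions from a curvature flow is an idea of Bray–Miao [BM] and Freire–Schwartz [FS], who used inverse mean curvature flow for $k=0$. The speed $1/\Phi(H)$ is chosen so that the term $k^2v^2$ is controlled as well. We never construct the flow itself. We solve an elliptic regularisation of the kind used by Huisken and Ilmanen [HI], and apply the divergence theorem to one explicit vector field.

## 2. The functions $f$ and $\Phi$

Convexity properties of ratios of Bessel functions are studied in [YZ]. We derive what we need directly from a Riccati equation.

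**Lemma 5.** *The function $f$ belongs to $C^\infty([0,\infty))$ and satisfies*
$$
m^2f'=1+nmf-f^2,\qquad f>(n-1)m,\qquad f'(0)=n/2, \tag{1}
$$
$$
\frac n2\le f'\le n-1,\qquad f''\ge0,\qquad mf''\le(p_d-1)f'. \tag{2}
$$
*Consequently $t\mapsto f(t^{1/p_d})$ is concave on $[0,\infty)$.*

*Proof.* Smoothness up to $m=0$ follows from the classical formula
$$
K_\nu(1/m)=\frac{\sqrt{\pi m/2}\;e^{-1/m}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-t}t^{\nu-1/2}\Big(1+\frac{mt}2\Big)^{\nu-1/2}dt.
$$
The recurrence $K_{\nu+1}(x)=K_{\nu-1}(x)+2\nu K_\nu(x)/x$ gives $f>(n-1)m$.

The function $\psi(r)=r^{-\nu}K_\nu(r)$ satisfies $\psi''+n\psi'/r=\psi$ and $-\psi'/\psi=f(1/r)$. This gives the differential equation in (1). Differentiating it twice yields
$$
m^2f''=nf+\big((n-2)m-2f\big)f', \tag{3}
$$
$$
m^2f'''=2f'(n-1-f')+\big((n-4)m-2f\big)f''. \tag{4}
$$
Setting $m=0$ gives $f'(0)=n/2$ and $f''(0)=n(n-2)/4$.

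If $n=2$, then $f(m)=1+m$ and (2) is clear. Let $n\ge3$. Then $f'(0)<n-1$ and $f''(0)>0$.

At a first point where $f'=n-1$ we would have $f''\ge0$. But there (3) gives $m^2f''=(n-2)((n-1)m-f)<0$. Hence $f'<n-1$ everywhere.

At a first zero of $f''$ we would have $f'>0$ and $f'''\le0$, which contradicts (4). Hence $f''>0$, and $f'>n/2$ for $m>0$.

For the last inequality in (2), fix $c$ with $\frac{n-2}{4n+1}<c<n-2$ and put $\gamma=n-2-c$. Then $0<\gamma<4cn$. The function $G=cf'-mf''$ is positive at $0$. Suppose that it has a first zero $m>0$, so that $G'(m)\le0$. At this point put $s=2f'-n>0$. Substituting $mf''=cf'$ into (3) gives
$$
\frac{2f}m=\gamma\Big(1+\frac ns\Big).
$$
Using (4), we find
$$
\frac{mG'}{f'}=c(c-1)-2(n-1-f')+c\Big(\frac{2f}m-n+4\Big)
=s+\frac{cn\gamma}s-\gamma\ge2\sqrt{cn\gamma}-\gamma>0.
$$
This is a contradiction, so $G>0$. Now let $c\downarrow\frac{n-2}{4n+1}=p_d-1$.

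Finally, the derivative of $t\mapsto f(t^{1/p_d})$ is $m^{1-p_d}f'(m)/p_d$ at $m=t^{1/p_d}$. By (2) it is non-increasing. ∎

**Lemma 6.** *The function $\Phi:\mathbb R\to(0,\infty)$ is a convex $C^{1,1}_{\rm loc}$ bijection with $0<\Phi'\le1$. For $s\in\mathbb R$ and $\theta\in[0,1]$,*
$$
\Phi(s)^2-s\Phi(s)+\frac{s^2}n\Phi'(s)\ge1, \tag{5}
$$
$$
0\le\Phi(s)-s\Phi'(s)\le1,\qquad \theta\,\Phi(\theta s)\le\Phi(s). \tag{6}
$$

*Proof.* Both branches of $\Phi$ are smooth and convex, with derivative in $(0,1]$. At $0$ both have value $1$ and slope $1/2$. Also $\Phi(-\infty)=0$ and $\Phi(+\infty)=\infty$. This proves the first sentence.

For $s\ge0$, (5) is an equality by (1). For $s\le0$ it follows from $\Phi^2-s\Phi=1$.

Convexity gives $\Phi(s)-s\Phi'(s)\le\Phi(0)=1$. Non-negativity is obvious for $s\le0$, and for $s\ge0$ it follows from $mf'\le(n-1)m<f$.

The last inequality holds because $s\Phi(s)$ is increasing on $\mathbb R$; note that it equals $\Phi(s)^2-1$ for $s\le0$. ∎

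Write
$$
h=\Phi^{-1},\qquad \beta=\Phi'\circ h.
$$
Then $h\in C^{1,1}_{\rm loc}(0,\infty)$ is increasing. The function $\beta$ is positive, non-decreasing, locally Lipschitz, and smooth away from $1$. For $0<t\le1$,
$$
h(t)=t-\frac1t,\qquad\beta(t)=\frac{t^2}{1+t^2}. \tag{7}
$$

## 3. The regularised equation

Translate so that $0\in\Omega$, and choose $\rho$ with $\overline\Omega\subset B_\rho$. Choose $r>0$ such that every point of $\Sigma$ lies on the boundary of a ball of radius $r$ contained in $\Omega$. For $L>\rho+n$ set
$$
U=B_L\setminus\overline\Omega,\qquad T=\frac{L-\rho}2,\qquad\Lambda=\Phi(n/r)>1.
$$

**Lemma 7.** *For every $\varepsilon\in(0,\frac12)$ there is $w\in C^3(\overline U)$ with $w\ge0$ and $|\nabla w|\le\Lambda$ such that*
$$
\operatorname{div}\frac{\nabla w}{\sqrt{\varepsilon^2+|\nabla w|^2}}=h\Big(\sqrt{\varepsilon^2+|\nabla w|^2}\Big)\ \text{ in }U,\qquad w|_\Sigma=0,\qquad w|_{\partial B_L}=T. \tag{8}
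$$

*Proof.* Write $\langle\xi\rangle=\sqrt{\varepsilon^2+|\xi|^2}$. Take $\zeta\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ on $\{|\xi|\le\Lambda\}$. Put
$$
A(\xi)=I-\zeta(\xi)\frac{\xi\otimes\xi}{\langle\xi\rangle^2},\qquad
F(\xi)=\zeta(\xi)\langle\xi\rangle h(\langle\xi\rangle),\qquad
\mathcal Lv=A(\nabla v):\nabla^2v-F(\nabla v).
$$
For fixed $\varepsilon$, the matrix $A$ is smooth and uniformly elliptic, and $F$ is bounded and $C^{1,1}$. Where $|\nabla v|\le\Lambda$, the equation $\mathcal Lv=0$ is equivalent to the equation in (8).

*Solving the truncated problem.* By [GT, Theorem 13.8], the equation $\mathcal Lw=0$ has a solution in $C^{2,1/2}(\overline U)$ with the boundary values in (8), provided that the $C^{2,1/2}(\overline U)$ solutions of
$$
A(\nabla v):\nabla^2v=tF(\nabla v),\qquad v|_\Sigma=0,\qquad v|_{\partial B_L}=tT\qquad(0\le t\le1)
$$
are uniformly bounded in $C^1(\overline U)$.

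These equations are uniformly elliptic with bounded right-hand side. Hence $\sup_U|v|$ and $\sup_{\partial U}|\nabla v|$ are uniformly bounded [GT, Theorems 3.7 and 14.1]. Schauder regularity [GT, Theorem 6.19] gives $v\in C^3(\overline U)$. Each directional derivative of $v$ solves a homogeneous linear elliptic equation with bounded coefficients and no zeroth-order term. Therefore
$$
\sup_U|\nabla v|=\sup_{\partial U}|\nabla v|. \tag{9}
$$
This gives the required bound. So a solution $w\in C^3(\overline U)$ of $\mathcal Lw=0$ exists, and it satisfies (9).

*Removing the truncation.* If $\mathcal Lv_1>\mathcal Lv_2$ in $U$, then $v_1-v_2$ has no interior maximum. We may therefore compare $w$ with strict sub- and supersolutions.

Since $h<0$ on $(0,1)$, both $0$ and $(|x|-\rho)/2$ are strict subsolutions. They lie below $w$ on $\partial U$, so
$$
w\ge\max\{0,(|x|-\rho)/2\}\quad\text{in }U,
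$$
with equality on $\partial U$.

Given $x_0\in\partial U$, take a ball $B_r(y)$ with $x_0\in\partial B_r(y)$, lying in $\Omega$ if $x_0\in\Sigma$ and outside $B_L$ otherwise. Set
$$
\bar w(x)=w(x_0)+\Lambda(|x-y|-r).
$$
In $U$,
$$
\mathcal L\bar w=\frac{n\Lambda}{|x-y|}-\sqrt{\varepsilon^2+\Lambda^2}\;h\big(\sqrt{\varepsilon^2+\Lambda^2}\big)<\frac{n\Lambda}r-\Lambda h(\Lambda)=0.
$$
Moreover $\bar w\ge w$ on $\partial U$. For $x_0\in\Sigma$ this uses $|x-y|-r\ge L-\rho$ on $\partial B_L$. Hence $w\le\bar w$ in $U$, with equality at $x_0$.

The two barriers give $|\nabla w(x_0)|\le\Lambda$. By (9), $|\nabla w|\le\Lambda$ in $U$, so $w$ solves (8). ∎

## 4. Proof of Theorem 3

Since $C_k(\Omega)=k^{2-d}C_1(k\Omega)$, it suffices to treat $k=1$. Let $w$ be given by Lemma 7. Define
$$
u=e^{-w},\qquad W=\sqrt{\varepsilon^2+|\nabla w|^2},\qquad V=\frac{\nabla w}W,\qquad S=(\partial_jV_i)_{i,j},
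$$
$$
\eta=\operatorname{div}V=\operatorname{tr}S,\qquad b=\beta(W).
$$
Equation (8) says that $W=\Phi(\eta)$, and so $b=\Phi'(\eta)$. We apply the divergence theorem to the Lipschitz vector field
$$
Z=u^2\,(WV-b\,SV).
$$
In this section $C$ denotes constants that may depend on $\Omega$ and $L$, but not on $\varepsilon$.

### Step 1. A pointwise inequality

Put
$$
P=I-V\otimes V,\qquad \delta=1-|V|^2=\frac{\varepsilon^2}{W^2},\qquad q=V\cdot SV.
$$
The matrix $P$ is positive definite, with eigenvalues $1$ ($n$ times) and $\delta$. Since $\nabla W=(\nabla^2w)V$, we have
$$
S=W^{-1}P\,\nabla^2w,\qquad SV=W^{-1}P\,\nabla W,\qquad q=\varepsilon^2W^{-3}\,V\cdot\nabla W. \tag{10}
$$
Next,
$$
\operatorname{div}(WV)=b\,V\cdot\nabla\eta+W\eta,\qquad
\operatorname{div}(SV)=\operatorname{tr}(S^2)+V\cdot\nabla\eta.
$$
We also have $\nabla b\cdot SV\ge0$ almost everywhere. Indeed, on $\{W\ne1\}$ it equals $\beta'(W)W^{-1}\nabla W\cdot P\nabla W$, and $\nabla b=0$ almost everywhere on $\{W=1\}$. Hence
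$$
\operatorname{div}(WV-b\,SV)\le W\eta-b\operatorname{tr}(S^2).
$$
Using $\nabla(u^2)=-2u^2WV$ and $|\nabla u|^2=u^2(W^2-\varepsilon^2)$, we obtain
$$
|\nabla u|^2+u^2+\operatorname{div}Z\le u^2\big[1-W^2+W\eta-b\operatorname{tr}(S^2)+\varepsilon^2+2bWq\big]. \tag{11}
$$

By (10), the matrix $\tilde S=P^{-1/2}SP^{1/2}$ is symmetric. It satisfies $\operatorname{tr}(\tilde S^2)=\operatorname{tr}(S^2)$ and $\operatorname{tr}(\tilde SP)=\operatorname{tr}(SP)=\eta-q$. Therefore
$$
0\le\operatorname{tr}\Big[\Big(\tilde S-\frac\eta nP\Big)^2\Big]
=\operatorname{tr}(S^2)-\frac{\eta^2}n+\frac{2\eta q}n+\frac{\eta^2\delta^2}{n^2}.
$$
Insert this into (11). By (5), $1-W^2+W\eta-b\eta^2/n\le0$. Thus, almost everywhere in $U$,
$$
|\nabla u|^2+u^2+\operatorname{div}Z\le u^2(E_1+E_2), \tag{12}
$$
where
$$
E_1=\varepsilon^2+\frac{b\eta^2\delta^2}{n^2},\qquad E_2=2b\Big(W+\frac\eta n\Big)q.
$$

### Step 2. The error terms

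We have $\varepsilon\le W\le\Lambda+1$. By (7), for $0<t\le\Lambda+1$,
$$
\beta(t)\le t^2,\qquad|h(t)|\le\frac Ct,\qquad\frac1t\le C-h(t). \tag{13}
$$
On all of $\partial U$, let $N$ denote the unit normal pointing into $U$. Since $0<u\le1$, $|V|\le1$ and $V\cdot\nabla(u^2)\le0$,
$$
-\int_Uu^2\eta=\int_{\partial U}u^2\,V\cdot N+\int_UV\cdot\nabla(u^2)\le|\partial U|.
$$
The last inequality in (13) now gives
$$
\int_U\frac{u^2}W\le C. \tag{14}
$$

By (13), $b\eta^2\le C$. Hence $E_1\le C\delta\le C\varepsilon/W$, and (14) yields $\int_Uu^2E_1\le C\varepsilon$.

By (10), $E_2=V\cdot\nabla(\Psi(W))$, where
$$
\Psi(t)=-2\varepsilon^2\int_t^{\Lambda+1}\beta(s)\Big(s+\frac{h(s)}n\Big)\frac{ds}{s^3}.
$$
By (13), the integrand is at most $Cs^{-2}$ in absolute value. So $|\Psi(W)|\le C\varepsilon^2/W\le C\varepsilon$. Furthermore,
$$
|\operatorname{div}(u^2V)|\le u^2(|\eta|+2W)\le Cu^2/W.
$$
Integrating by parts and using (14), we get
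$$
\Big|\int_Uu^2E_2\Big|\le C\varepsilon\Big(|\partial U|+\int_U|\operatorname{div}(u^2V)|\Big)\le C\varepsilon.
$$
Integrating (12) therefore gives
$$
\int_U\big(|\nabla u|^2+u^2\big)\le\int_{\partial U}Z\cdot N+C\varepsilon. \tag{15}
$$

### Step 3. The boundary terms

The function $w$ is locally constant on $\partial U$. So $V=\theta N$ there, for a function $\theta$ with $|\theta|<1$. Write $H=\operatorname{div}_{\partial U}N$ on all of $\partial U$; on $\partial B_L$ this is $-n/L$.

The tangential divergence of $V$ is $\theta H$. Hence $N\cdot SN=\eta-\theta H$, and
$$
Z\cdot N=u^2\theta\,\big[\Phi(\eta)+\Phi'(\eta)(\theta H-\eta)\big].
$$
On $\Sigma$ we have $u=1$, and $\theta\ge0$ because $w\ge0$. Convexity of $\Phi$ and (6) give
$$
Z\cdot N\le\theta\,\Phi(\theta H)\le\Phi(H)\quad\text{on }\Sigma.
$$
On $\partial B_L$, the first part of (6) and the bounds $\Phi'\le1$, $|H|\le1$ give $|Z\cdot N|\le2e^{-2T}$.

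### Step 4. Conclusion

The function $(u-e^{-T})_+/(1-e^{-T})$, extended by zero outside $B_L$, is admissible for $C_1(\Omega)$. By (15) and Step 3,
$$
(1-e^{-T})^2\,C_1(\Omega)\le\int_\Sigma\Phi(H)+2e^{-2T}|\partial B_L|+C\varepsilon.
$$
Let $\varepsilon\to0$ and then $L\to\infty$. Since $2T=L-\rho$, we obtain $C_1(\Omega)\le\int_\Sigma\Phi(H)$. Monotonicity of $\Phi$ gives $\Phi(H)\le f(M_+)$.

For $B_R$, the minimiser is $\psi(k|x|)/\psi(kR)$, with $\psi$ as in the proof of Lemma 5. Integration by parts gives
$$
C_k(B_R)=|\partial B_R|\,k\,f\Big(\frac1{kR}\Big). \tag{16}
$$
So equality holds for balls. ∎

## 5. Proofs of Theorem 1 and Corollary 4

We first show that either hypothesis of Theorem 1 implies
$$
C_k(\Omega)\le|\Sigma|\,k\,f\Big(\frac1{kR}\Big)\qquad\text{for all }k>0. \tag{17}
$$

*Case 1.* Apply Theorem 3, and then Jensen's inequality to the concave function $t\mapsto f(t^{1/p_d})$:
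$$
C_k(\Omega)\le k\int_\Sigma f(M_+/k)\le|\Sigma|\,k\,f\big(\mathcal M_{p_d}(\Omega)/k\big).
$$
Since $f$ is increasing, (17) follows.

*Case 2.* Here the parallel coordinates of [KL2] suffice. By Steiner's formula, the outer parallel surface at distance $t$ has area $|\Sigma|\sum_{j=0}^n\binom nj m_jt^j$. Here $m_j>0$ is the average over $\Sigma$ of the $j$-th normalised elementary symmetric function of the principal curvatures. In particular $m_0=1$ and $m_1=\mathcal M_1(\Omega)$.

The Alexandrov–Fenchel inequalities [Sch, Chapter 7] give $m_j^2\ge m_{j-1}m_{j+1}$ for $1\le j\le n-1$. Hence $m_j\le m_1^j\le R^{-j}$, and the area of the parallel surface is at most $|\Sigma|(1+t/R)^n$.

Now use the trial function $\psi\big(k(R+\operatorname{dist}(x,\Omega))\big)/\psi(kR)$. The coarea formula gives $C_k(\Omega)/|\Sigma|\le C_k(B_R)/|\partial B_R|$. By (16), this is (17).

*The eigenvalue inequality.* If $\lambda_1^\alpha(B_R^{\rm ext})=0$, there is nothing to prove. Otherwise write $\lambda_1^\alpha(B_R^{\rm ext})=-k^2$ with $k>0$. The eigenfunction is $\psi(k|x|)$ (see [KL2]), and its boundary condition reads $-\alpha=kf(1/(kR))$.

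Let $v$ be the minimiser for $C_k(\Omega)$. By (17),
$$
\int_{\Omega^{\rm ext}}\big(|\nabla v|^2+k^2v^2\big)+\alpha\int_\Sigma v^2=C_k(\Omega)+\alpha|\Sigma|\le0. \tag{18}
$$
Thus $\lambda_1^\alpha(\Omega^{\rm ext})\le-k^2$.

*Equality.* Suppose that $\lambda_1^\alpha(\Omega^{\rm ext})=-k^2$. By (18), $v$ minimises the Rayleigh quotient, so it satisfies the Robin condition. By elliptic regularity and the maximum principle, $v$ is smooth up to $\Sigma$ and
$$
\Delta v=k^2v,\quad 0<v<1\ \text{ in }\Omega^{\rm ext},\qquad
v=1,\quad\partial_Nv=\alpha\ \text{ on }\Sigma,\qquad
v,\nabla v\to0\ \text{ at }\infty.
$$
We apply the exterior symmetry theorem of Reichel [R], as extended by Sirakov [S] to obstacles with several components. For the equation $\Delta v=k^2v$, it states that if such a solution exists in the connected exterior of a smooth bounded open set, then that set is a single ball.

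So $\Omega$ is a ball of some radius $R'$. Then $f(1/(kR'))=-\alpha/k=f(1/(kR))$, and $R'=R$ because $f$ is strictly increasing. This proves Theorem 1. ∎

*Proof of Corollary 4.* By (2), $f(m)\le1+(d-2)m$. Theorem 3 then gives
$$
C_k(\Omega)\le|\Sigma|\big(k+(d-2)\mathcal M_1(\Omega)\big).
$$
If $k=|\alpha|-(d-2)\mathcal M_1(\Omega)$ is positive, then (18) holds for this $k$, and $\lambda_1^\alpha(\Omega^{\rm ext})\le-k^2$. Otherwise the claim is just $\lambda_1^\alpha(\Omega^{\rm ext})\le0$. ∎

## 6. Proof of Proposition 2

We use a lower bound of Xiong [X], whose proof is short. Suppose $0\in\Omega$ and let $X=(d-2)x/|x|^2$, so that $\operatorname{div}X=|X|^2$. For $v\in W^{1,2}(\Omega^{\rm ext})$,
$$
0\le\int_{\Omega^{\rm ext}}|\nabla v+vX|^2=\int_{\Omega^{\rm ext}}|\nabla v|^2-(d-2)\int_\Sigma\frac{x\cdot N}{|x|^2}v^2.
$$
Consequently, if
$$
0\in\Omega,\qquad x\cdot N\ge\tfrac12\quad\text{and}\quad|x|^2\le4d\quad\text{on }\Sigma, \tag{19}
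$$
then $\lambda_1^\alpha((t\Omega)^{\rm ext})=0$ for all $0<t\le(d-2)/(8d|\alpha|)$.

Both curvature averages in the proposition scale like $1/t$. It therefore suffices to find sets satisfying (19) for which the relevant average $\mu$ is positive and arbitrarily small. Dilating such a set by $t=R\mu$ gives the required example.

**(a)** Let $\chi\in C^\infty(\mathbb R)$ be convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$, with $\chi(1)=1$. For $0<\tau<1$ consider the rounded cube
$$
Q_\tau=\Big\{x:\ \sum_{i=1}^d\chi\Big(\frac{|x_i|-1}\tau\Big)<1\Big\}.
$$
It is smooth and convex, and $[-1,1]^d\subset Q_\tau\subset(-1-\tau,1+\tau)^d$. Hence (19) holds.

The boundary of $Q_\tau$ contains $2d$ flat faces, each of area $2^n$. Surface area and total mean curvature are monotone under inclusion of convex bodies. So the rest of the boundary has area $O(\tau)$, and $\int_{\partial Q_\tau}M=O(1)$. Hölder's inequality gives $\int_{\partial Q_\tau}M^p=O(\tau^{1-p})$. Thus $0<\mathcal M_p(Q_\tau)\to0$ as $\tau\to0$.

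**(b)** Take a smooth non-decreasing function $g\not\equiv0$ on $[0,\infty)$ that is constant near $0$ and zero on $[\frac12,\infty)$. The graph of $y\mapsto g(|y|)$ over $\mathbb R^n$, with its upward normal, satisfies
$$
\int H=-|\mathbb S^{n-1}|\int_0^\infty\Big(\frac{g''}{1+g'^2}+\frac{(n-1)g'}s\Big)s^{n-1}ds
=(n-1)|\mathbb S^{n-1}|\int_0^\infty(\arctan g'-g')\,s^{n-2}ds<0.
$$
Divide one flat face of $Q_{1/2}$ into $j^n$ equal cubes. At the centre of each, insert a copy of this dent scaled by $1/j$. Each copy changes $\int H$ by $-cj^{1-n}$, for a fixed $c>0$. The total change is $-cj$, so the total mean curvature is negative for large $j$. Fix such a $j$.

If $\|g\|_{C^1}$ is small enough, independently of $j$, then (19) holds for this set and for the sets obtained by replacing $g$ with $\sigma g$, $0\le\sigma\le1$. The average of $M$ is continuous in $\sigma$, positive at $\sigma=0$ and negative at $\sigma=1$. It therefore takes all sufficiently small positive values. ∎

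## 7. A remark on disconnected sets

Let $\Omega_j$ be a connected component of $\Omega$. Then, in any dimension $d\ge2$,
$$
\lambda_1^\alpha(\Omega^{\rm ext})\le\lambda_1^\alpha(\Omega_j^{\rm ext}).
$$
To see this, suppose the right-hand side is $-k^2<0$, and restrict the positive ground state $v$ of $\Omega_j^{\rm ext}$ to $\Omega^{\rm ext}$. The expression $\int(|\nabla v|^2+k^2v^2)+\alpha\int_\partial v^2$ vanishes for $\Omega_j^{\rm ext}$. Passing to $\Omega^{\rm ext}$ removes part of the non-negative volume term and adds non-positive boundary terms.

Hence the inequality of Theorem 1 holds as soon as one component of $\Omega$ satisfies one of its hypotheses.

In the plane, [KL2] compares a union of simply connected components with the disk whose perimeter is the average of their perimeters. Applying that result to a single component shows that the average may be replaced by the maximum. This bound is strictly stronger unless all the perimeters agree, because $R\mapsto\lambda_1^\alpha(B_R^{\rm ext})$ is strictly decreasing for $d=2$ [KL1].
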